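# Polyline Simplification under the Local Fréchet Distance Is Triangle-Hard in 2D, Even to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyline simplification asks for a shortest subsequence of the $n$ vertices of a polyline such that every new segment stays within distance $\delta$ of the part it replaces. For the Fréchet distance in the plane, Storandt and Zink solve this problem in $O(n^2\log n)$ time. They ask for lower bounds, since the known ones need unbounded dimension.

We give a near-linear-time reduction from finding a negative-weight triangle in a graph with $m$ edges to simplifying a planar polyline with $O(m)$ vertices. If the graph has such a triangle, four vertices suffice. Otherwise, every simplification keeps 99% of the vertices. The reduction works in every $L_p$ norm with rational $p\in(1,\infty)$. Hence even an $n/5$-approximation takes $n^{4/3-o(1)}$ time under the sparse triangle hypothesis, and $n^{3/2-o(1)}$ time for combinatorial algorithms under the Boolean matrix multiplication hypothesis.

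The same construction shows that the problem is 3SUM-hard in three dimensions and 4-clique-hard in eight. We also prove, without any hypothesis, that biclique covers of the shortcut graph can require size $\Omega(n^{3/2}/\log n)$ in the plane and $\Omega(n^2/\log^3 n)$ in three dimensions.

## 1 Introduction

Replacing a polyline by a similar one with fewer vertices is a basic task in cartography and trajectory analysis. In the classical formulation, we keep a subsequence of the vertices, including the first and the last. Two consecutive kept vertices form a *shortcut*, which is *valid* if its Fréchet distance to the bypassed part of the polyline is at most $\delta$. The goal is to keep as few vertices as possible while using only valid shortcuts.

Imai and Iri [15] treat simplification as a shortest-path problem in the graph of valid shortcuts. For the Fréchet distance, this takes $O(n^3)$ time [13]. Storandt and Zink [17] obtain $O(n^2\log n)$ time in the plane, building on Melkman and O'Rourke [16] and on Guibas, Hershberger, Mitchell, and Snoeyink [14]. For each starting vertex, they maintain a *wavefront* of circular arcs that all valid shortcuts must cross.

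Long polylines call for near-linear time. Agarwal, Har-Peled, Mustafa, and Wang [4] achieve it by relaxing the threshold: their solution for $\delta$ is no larger than the optimum for $\delta/2$. Is such a relaxation necessary? Could a near-linear algorithm find the optimum, or at least approximate it for the same $\delta$? Storandt and Zink point out that no conditional lower bound is known in two dimensions. We show that, under standard hypotheses on triangle detection, no such algorithm exists.

### 1.1 Related Work

Earlier lower bounds let the dimension grow with $n$. Buchin et al. [10] derive a quadratic bound from the Strong Exponential Time Hypothesis. Bringmann and Chaudhury [9] derive a cubic bound for $L_p$ with $p\in[1,\infty)\setminus\{2\}$ from a variant of the orthogonal vectors hypothesis. Both store vectors in the coordinates of individual vertices, which does not carry over to fixed dimension. Table 1 gives an overview.

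| Dimension | Upper bound listed in [17] | Lower bound proved here |
|---|---|---|
| $d=2$ | $O(n^2\log n)$ | $n^{4/3-o(1)}$; combinatorially $n^{3/2-o(1)}$ |
| $d=3$ | $O(n^3)$ | at least as hard as 3SUM |
| fixed $d\ge 8$ | $O(n^3)$ | combinatorially $n^{2-o(1)}$ |

*Table 1: Simplification under the local Fréchet distance. Section 2.2 states the hypotheses. Each lower bound also holds in all higher fixed dimensions.*

Agarwal and Varadarajan [5] obtain $O(n^{4/3+\varepsilon})$ time for other error measures by representing the shortcut graph as a union of bicliques. Theorem 4 below shows that no representation of that size exists for the Fréchet distance.

We use two ideas from earlier reductions. The layout with candidate start vertices, test vertices, and candidate end vertices follows [9, 10]. Ruling out a table entry by a halfspace after lifting to a paraboloid is standard. Our clique encoding in Section 5.2 is close in spirit to the reduction of Chan, He, and Yu [11] for the discrete 2-center problem.

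### 1.2 Contribution

Throughout, we fix a rational $p\in(1,\infty)$ and a constant $\varepsilon>0$, and we measure distances in $L_p$. We write $\mathrm{opt}$ for the minimum number of vertices of a simplification. The notation $\tilde O$ hides polylogarithmic factors.

**Theorem 1.** *Given a graph with $m$ edges and integer weights of absolute value $m^{O(1)}$, we can compute in $\tilde O(m)$ time a two-dimensional polyline with $n=O(m)$ vertices and a threshold $\delta$ such that*

- *$\mathrm{opt}\le4$ if the graph has a triangle of negative total weight, and*
- *$\mathrm{opt}\ge(1-\varepsilon)n$ otherwise.*

*All coordinates and $\delta$ are integers with $O(\log m)$ bits.*

**Corollary 2.** *Suppose that a simplification of a two-dimensional polyline with at most $\frac n5\cdot\mathrm{opt}$ vertices can be computed in $O(n^c)$ time, where $c\ge 1$. Then triangles, and negative triangles, can be detected in $\tilde O(m^c)$ time in graphs with $m$ edges. In particular, $c\ge4/3$ under the sparse triangle hypothesis, and $c\ge3/2$ for combinatorial algorithms under the BMM hypothesis.*

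For comparison, returning the input unchanged is an $n/2$-approximation.

The proof has three ingredients. First, we store the adjacency lists of the graph in nested wavefronts, with one arc per edge or run of non-edges. Second, many groups of shortcuts pass through these same wavefronts in slightly different directions. Each group searches for triangles through one vertex of the graph. Third, we insert a long zigzag that only a successful shortcut can bypass.

We separate the geometry (Section 3) from the encoding (Section 4). Changing only the encoding gives two further results (Section 5).

**Theorem 3.** *Reductions with the gap and bit-length guarantees of Theorem 1, running in $\tilde O(n)$ time, exist*

1. *from 3SUM on $N$ polynomially bounded integers to polylines in $\mathbb R^3$ with $n=O(N)$ vertices, and*
2. *from 4-clique detection in $N$-vertex graphs to polylines in $\mathbb R^8$ with $n=O(N^2)$ vertices.*

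**Theorem 4.** *There are $n$-vertex polylines for which every biclique cover of the shortcut graph has size $\Omega(n^{3/2}/\log n)$ in $\mathbb R^2$. In $\mathbb R^3$, the same holds with $\Omega(n^2/\log^3n)$.*

One auxiliary lemma, marked with $\star$, is proved in the appendix.

## 2 Preliminaries

### 2.1 Basic Definitions

Let $L=\langle p_1,\dots,p_n\rangle$ be a polyline. The *Fréchet distance* of two curves is the infimum, over all simultaneous monotone traversals, of the largest distance between the two moving points. A shortcut $\langle p_i,p_j\rangle$ with $i<j$ *skips* the vertices $p_k$ with $i<k<j$. It is *valid* if its Fréchet distance to $\langle p_i,\dots,p_j\rangle$ is at most $\delta$.

Parametrize the shortcut linearly over $[0,1]$. The *chord* of a skipped vertex $p_k$ is the set $I_k$ of parameters whose point has distance at most $\delta$ from $p_k$. By convexity, it is a closed interval or empty. We use the following standard criterion [8, 14].

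**Lemma 5.** *A shortcut is valid if and only if all chords are non-empty and $\min I_k\le\max I_l$ for all skipped vertices $p_k,p_l$ with $k<l$.*

*Proof.* A Fréchet matching yields non-decreasing parameters $t_k\in I_k$, which implies the condition. Conversely, if the condition holds, then the parameters $t_l=\max_{k\le l}\min I_k$ are non-decreasing and satisfy $t_l\in I_l$. Interpolating linearly between them gives a matching, and convexity of the norm bounds its distance by $\delta$. ∎

In particular, a shortcut is valid if one of its points is within distance $\delta$ of all skipped vertices.

A *biclique cover* of the shortcut graph is a family of pairs $(A,B)$ of vertex sets such that the union of the products $A\times B$ is exactly the set of valid shortcuts. Its *size* is the sum of all values $|A|+|B|$.

### 2.2 Hardness Hypotheses

Our theorems are unconditional. To read the reductions as time bounds, we use the following hypotheses, each for every constant $\gamma>0$.

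- **Sparse triangle hypothesis** [3, 11]. Triangles in graphs with $m$ edges cannot be detected in $O(m^{4/3-\gamma})$ time. The algorithm of Alon, Yuster, and Zwick [7] has exponent $2\omega/(\omega+1)$, which is $4/3$ even if the matrix multiplication exponent $\omega$ is $2$.
- **BMM hypothesis** [18]. No combinatorial algorithm detects triangles in $N$-vertex graphs in $O(N^{3-\gamma})$ time.
- **Combinatorial 4-clique hypothesis** [2]. No combinatorial algorithm detects 4-cliques in $O(N^{4-\gamma})$ time.

As usual, "combinatorial" informally excludes algebraic methods such as fast matrix multiplication.

Several other hypotheses have recently been refuted; see the introduction of [1]. In particular, Alman and Vassilevska Williams [6] solve all-pairs shortest paths in $O(N^{2.9995})$ time and 3SUM in $O(N^{1.9992})$ time. We therefore do not assume that negative triangles need cubic time or that 3SUM needs quadratic time. Our reductions transfer whatever complexity these problems have. For example, near-linear simplification would give near-quadratic negative triangle detection in dense graphs if achieved in the plane, and near-linear 3SUM if achieved in $\mathbb R^3$.

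### 2.3 Definitions and Notation

All our reductions pass through one intermediate problem.

**Definition 6 (List instance).** A *list instance* in $k$ variables consists of two lists.

- The *left list* contains points $u\in\mathbb Z^k$, called *sources*, and affine functions $f$. It ends with a function.
- The *right list* contains affine functions $g$ and points $v\in\mathbb Z^k$, called *targets*. It begins with a function.

All functions map $\mathbb R^k$ to $\mathbb R$ and have integer coefficients. We require that $f-g$ is non-constant for every left function $f$ and right function $g$. A source $u$ and a target $v$ are *compatible* if

$$f(u+v)\le g(u+v)\qquad\text{for every $f$ after $u$ and every $g$ before $v$.}$$

We write $\|\cdot\|$ for the $L_p$ norm and $|\cdot|$ for the Euclidean length of a coordinate vector. The next lemma collects all properties of $L_p$ that we need.

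**Lemma 7 ($\star$).** *For every $d\ge2$, there are linear coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, points $s,t$, unit vectors $z_0,\dots,z_d$, and linear functionals $\xi_0,\dots,\xi_d$ with the following properties.*

1. *The vector $e=(1,0)$ has norm $1$. Near $\pm e$, the unit sphere is given by $\pm x=1-|y|^2/2+O(|y|^3)$.*
2. *The point $s$ has distance less than $1$ from $e$ and $-e/2$. The point $t$ has distance less than $1$ from $-e$ and $e/2$.*
3. *We have $\xi_a(z_a)=1$, $\xi_a(z_b)<0$ for $a\ne b$, and $|\xi_a(w)|\le\|w\|$ for all $w$. There is a constant $C$ with $\|w\|\le C\max_a(-\xi_a(w))$ for all $w$.*
4. *Call $s,t,\pm e,\pm e/2,z_0,\dots,z_d$ the* anchors. *No anchor is the origin. If the segment between two anchors contains the origin, then both lie on the $x$-axis.*

*All these objects can be chosen with algebraic coordinates.*

In the Euclidean plane, one may picture $s,t=(\pm\frac14,\frac14)$ and take $z_0,z_1,z_2$ to be the corners of a generically rotated equilateral triangle.

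## 3 From List Instances to Polylines

This section proves the following proposition. Hidden constants depend only on $d$ and $p$.

**Proposition 8.** *Consider a list instance in $d-1$ variables with $m$ entries, all of whose integers have absolute value at most $U$. For any integer $Z\ge0$, we can compute in $(m+Z)\log^{O(1)}U$ time a polyline in $\mathbb R^d$ with $m+Z+2$ vertices and a threshold $\delta$, using integers of size $U^{O(1)}$, such that the following holds.*

1. *Every source and every target corresponds to a vertex. The shortcut from a source to a target is valid if and only if they are compatible.*
2. *If there is a compatible pair, then $\mathrm{opt}\le4$.*
3. *Otherwise, $\mathrm{opt}\ge Z-4d-2$.*

### 3.1 Outline

We may assume that $U$ is an integer exceeding a sufficiently large constant. Below, $o(1)$ refers to $U\to\infty$. We work with threshold $1$ and set

$$M=U^3,\qquad\eta=U^{-12},\qquad\rho=\eta U^2 .$$

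In the coordinates of Lemma 7, each list entry becomes one vertex:

$$
\begin{aligned}
\text{source }u&\ \mapsto\ \big(-\tfrac12,\ 2\eta u\big),\\
\text{left function }f&\ \mapsto\ \big(1+\eta^2\big(Mf(0)-\tfrac12M^2|\nabla f|^2\big),\ -\eta M\nabla f\big),\\
\text{right function }g&\ \mapsto\ \big(-1+\eta^2\big(M(g(0)+\tfrac12)+\tfrac12M^2|\nabla g|^2\big),\ \eta M\nabla g\big),\\
\text{target }v&\ \mapsto\ \big(\tfrac12,\ 2\eta v\big).
\end{aligned}
$$

The *zigzag* consists of $Z$ vertices that run cyclically through $(1-\rho)z_0,\dots,(1-\rho)z_d$. We call the index $a$ the *type* of a copy of $(1-\rho)z_a$. The polyline is

$$L=\langle\, s,\ \text{left list},\ \text{zigzag},\ \text{right list},\ t\,\rangle .$$

To obtain integers, we round the Cartesian coordinates to multiples of $\eta^3$, using the same rounding for all zigzag vertices of one type. We then scale by $\delta=\eta^{-3}$. The analysis uses the unscaled picture and allows every vertex to be displaced by $O(\eta^3)$. Note that every vertex is within distance $o(1)$ of an anchor.

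The construction works as follows. A shortcut from a source to a target runs from left to right, close to the $x$-axis. The left functions come earlier in $L$, but their vertices lie ahead of the origin. The right functions come later, but their vertices lie behind it. So the shortcut must enter all relevant left balls before it leaves any relevant right ball. These entry and exit points encode the values of $f$ and $g$.

### 3.2 Correctness

We first examine shortcuts from a source to a target. We then show that no other shortcut skips much of the zigzag.

**Lemma 9.** *The shortcut from a source $u$ to a target $v$ is valid if and only if $u$ and $v$ are compatible.*

*Proof.* Let $w=u+v$, so $|w|=O(U)$. We parametrize the shortcut by its $x$-coordinate:

$$y(x)=\eta w+2\eta x(v-u)+O(\eta^3).$$

Consider the unit ball around the vertex of a left function $f$. Its center is within $o(1)$ of $e$, and the shortcut is within $o(1)$ of the $x$-axis. So its chord begins at some $x_f=o(1)$ and extends to the target. Let $\Delta=y(x_f)+\eta M\nabla f$, so $|\Delta|=O(\eta U^4)$. By Lemma 7(1),

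$$x_f=\eta^2\big(Mf(0)-\tfrac12M^2|\nabla f|^2\big)+\tfrac12|\Delta|^2+O(\eta^3U^{12}).$$

This first gives $x_f=O(\eta^2U^8)$, and hence $\Delta=\eta(w+M\nabla f)+O(\eta^3U^9)$. Substituting back and using $\eta U^{12}=1$, we obtain

$$x_f=\eta^2\big(Mf(w)+\tfrac12|w|^2+O(1)\big)=\eta^2\big(Mf(w)+O(U^2)\big).$$

In the same way, the chord of a right function $g$ begins at the source and ends at

$$x_g=\eta^2\big(M(g(w)+\tfrac12)-\tfrac12|w|^2+O(1)\big)=\eta^2\big(M(g(w)+\tfrac12)+O(U^2)\big).$$

Since $M=U^3$ and the values $f(w),g(w)$ are integers, we have

$$x_f\le x_g\iff f(w)\le g(w).$$

The skipped functions are exactly the left functions after $u$ and the right functions before $v$. Every left function precedes every right function in $L$. So, by Lemma 5, validity implies compatibility.

Conversely, let $u$ and $v$ be compatible. Let $q$ be the point of the shortcut whose $x$-coordinate is the largest $x_f$ among the skipped left functions. Then $q$ lies in the balls of all skipped functions. Moreover, $\|q\|=O(\eta U)\le\rho/2$. Hence $q$ is also within distance $1$ of all sources and targets, and of all zigzag vertices. The shortcut is therefore valid. ∎

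**Lemma 10.** *A valid shortcut that skips at least $2d+2$ zigzag vertices leads from a source to a target.*

*Proof.* The skipped zigzag vertices contain two consecutive full rounds. So, for any types $a$ and $b$, some vertex of type $a$ is skipped before some vertex of type $b$. By Lemma 5, each of the $d+1$ chords begins no later than any of them ends. They thus have a common point $q$. For each $a$,

$$1+O(\eta^3)\ \ge\ \|(1-\rho)z_a-q\|\ \ge\ 1-\rho-\xi_a(q).$$

Hence $-\xi_a(q)\le2\rho$ for all $a$, and Lemma 7(3) gives $\|q\|=O(\rho)$.

There are only finitely many segments between anchors. Those that miss the origin have constant distance from it. By Lemma 7(4), the endpoints of the shortcut are therefore near anchors on the $x$-axis, on opposite sides of the origin. Since the shortcut skips zigzag vertices, it starts in the left list and ends in the right list. It thus leads either from a source to a target or from a left function $f$ to a right function $g$.

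Suppose the latter. The endpoints have $x$-coordinates $\pm1+O(\rho)$, so $q$ has parameter $\frac12+O(\rho)$ on the shortcut. Its $y$-coordinate is

$$\tfrac12\eta M(\nabla g-\nabla f)+O(\rho\,\eta U^4).$$

By Definition 6, $\nabla g-\nabla f$ is a non-zero integer vector. So this coordinate has length at least $\rho U/2-O(\eta)$, contradicting $\|q\|=O(\rho)$. ∎

**Lemma 11.** *A valid shortcut between two zigzag vertices skips no vertex.*

*Proof.* Let the endpoints have types $b$ and $c$, and suppose that a vertex is skipped. We claim that some skipped vertex has a type $a\notin\{b,c\}$. The first skipped vertex has type $b+1$ modulo $d+1$. If this type equals $c$, then a full round is skipped, and a round contains $d+1\ge3$ types. This proves the claim.

For every point $q$ on the segment $z_bz_c$, Lemma 7(3) gives

$$\|z_a-q\|\ \ge\ 1-\xi_a(q)\ \ge\ 1+\min\{-\xi_a(z_b),-\xi_a(z_c)\}.$$

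The right side is a constant greater than $1$. The actual vertices differ from these anchors by $o(1)$, so the chord of type $a$ is empty. ∎

*Proof of Proposition 8.* Statement 1 is Lemma 9.

Let $u$ and $v$ be compatible. By Lemma 7(2), all vertices of the left list are within distance $1$ of $s$, and all vertices of the right list are within distance $1$ of $t$. Together with Lemma 9, this shows that $\langle s,u,v,t\rangle$ is a simplification.

Now assume that no pair is compatible. By Lemmas 9 and 10, every valid shortcut skips at most $2d+1$ zigzag vertices. If $Z\ge 2d+2$, a simplification thus keeps one of the first $2d+2$ and one of the last $2d+2$ zigzag vertices. By Lemma 11, it keeps all vertices between them. So it keeps at least $Z-4d-2$ vertices, a bound that is trivial for smaller $Z$.

For the running time, we approximate the algebraic constants of Lemma 7 to $O(\log U)$ bits once. Each vertex then takes a constant number of arithmetic operations. ∎

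Taking $Z=\lceil(m+4d+4)/\varepsilon\rceil$ gives $n=O(m)$ and $Z-4d-2\ge(1-\varepsilon)n$. It therefore remains to encode each problem as a list instance.

**Remark 12.** Statement 3 also holds for the threshold $(1+U^{-36})\delta$. Rescaling this threshold to $1$ moves each vertex by $O(\eta^3)$, which the analysis allows. The lower bounds thus survive an inverse-polynomial relaxation of $\delta$.

## 4 Encoding a Graph in the Plane

A planar polyline corresponds to a list instance in a single variable. We show that one variable suffices to detect negative triangles.

### 4.1 The Two Lists

We remove isolated vertices and take three copies of the vertex set. This lets us assume that the graph is tripartite, with parts $H,I,J$, each identified with $\{1,\dots,N\}$ for some $N=O(m)$. We use $h,i,j$ for vertices of the respective parts. The edge weights $w_{hi},w_{hj},w_{ij}$ have absolute value at most $W$, where $W\ge1$ is an integer. Set

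$$\lambda=5N^2,\qquad\kappa=\frac1{32\lambda W}.$$

For every edge $hi$ we create a source, and for every edge $hj$ we create a target:

$$u_{hi}=-i-4Nh-\kappa w_{hi},\qquad v_{hj}=j+4Nh-\kappa w_{hj}.$$

The edges between $I$ and $J$ are stored in functions. *Row $i$* consists of functions of the form

$$f(y)=(\alpha+\beta-\lambda)(y+i)-\alpha\beta+\gamma .$$

It contains the following ones.

- For each edge $ij$, there is an *edge function* with $\alpha=\beta=j$ and $\gamma=(\lambda-2j)\,\kappa\,(w_{ij}+1)$.
- For each maximal run $\{j_1,\dots,j_2\}\subseteq J$ of consecutive non-neighbors of $i$, there is a *gap function* with $\alpha=j_1-\frac12$, $\beta=j_2+\frac12$, and $\gamma=0$.

For $i=1,\dots,N$ in this order, the left list contains all sources $u_{hi}$, followed by row $i$. It ends with the two *guards* $f^\pm(y)=\lambda(\pm y-2N)$.

For $j=1,\dots,N$ in this order, the right list contains the constant function $g_j=j^2-\lambda j$, followed by all targets $v_{hj}$.

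A row has at most one more gap function than edge functions, so the lists have $O(m)$ entries. Since $2\le\alpha+\beta\le2N$, every left function has a non-zero integer slope. In particular, each $f-g_j$ is non-constant.

All points and constant terms are multiples of $\kappa$. Multiplying them by $1/\kappa$, while keeping the slopes, gives a list instance with polynomially bounded integers and the same compatible pairs. We analyze the unscaled version.

### 4.2 Correctness

**Lemma 13.** *The source $u_{hi}$ and the target $v_{h'j}$ are compatible if and only if $h=h'$, the edge $ij$ exists, and $w_{hi}+w_{hj}+w_{ij}<0$.*

*Proof.* We have $-\lambda N\le g_N<\dots<g_1<0$. So $g_j$ is the smallest function before the target, and it suffices to compare with $g_j$. The functions are evaluated at

$$y=j-i+4N(h'-h)-\tau,\qquad\text{where }\ \tau=\kappa(w_{hi}+w_{h'j})\ \text{ and }\ |\tau|\le\frac1{16\lambda}.$$

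If $h\ne h'$, then $|y|\ge3N$. One guard is positive, so the pair is incompatible.

Now let $h=h'$. Then $|y|\le N$, and both guards are at most $-\lambda N\le g_j$. The remaining functions after the source are those in rows $i+r$ with $r\ge0$. For such a function, substituting $y+i+r=j+r-\tau$ gives

$$f(y)-g_j=-(j-\alpha)(j-\beta)-(\lambda-\alpha-\beta)\,r+\big[(\lambda-\alpha-\beta)\tau+\gamma\big].\tag{1}$$

Since $|\gamma|\le2\lambda\kappa W=1/16$, the bracket has absolute value at most $1/8$.

If $r\ge1$, then (1) is at most $N^2-3N^2+1/8<0$. So only row $i$ matters, and we distinguish two cases.

**Case 1: $ij$ is not an edge.** The gap function of the run containing $j$ satisfies $-(j-\alpha)(j-\beta)\ge1/4$. Hence (1) is positive, and the pair is incompatible.

**Case 2: $ij$ is an edge.** Every function of row $i$ other than the edge function of $ij$ satisfies $(j-\alpha)(j-\beta)\ge3/4$. For these functions, (1) is negative. For the edge function of $ij$, (1) equals

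$$(\lambda-2j)\,\kappa\,(w_{hi}+w_{hj}+w_{ij}+1).$$

The weights are integers and $\lambda>2j$. So this value is at most $0$ exactly if the triangle is negative. ∎

*Proof of Theorem 1.* By Lemma 13, a compatible pair exists if and only if the graph has a negative triangle. Apply Proposition 8 with $d=2$ and $Z$ as chosen after its proof. ∎

*Proof of Corollary 2.* Use Theorem 1 with $\varepsilon=1/10$. The algorithm returns at most $4n/5$ vertices if there is a negative triangle, and at least $9n/10$ vertices otherwise. To detect an unweighted triangle, give all edges weight $-1$. For the combinatorial bound, use $m\le N^2$ and note that the reduction is itself combinatorial. ∎

## 5 Further Use Cases of the Construction

A list instance may ignore additional variables. Every hardness result below, as well as Theorem 1, therefore extends to all higher fixed dimensions.

### 5.1 3SUM in Three Dimensions

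*Proof of Theorem 3(1).* We are given sets $A,B,C\subseteq[-R,R]$ of $N$ integers each, where $R\ge1$. The question is whether $a+b\in C$ for some $a\in A$ and $b\in B$. We use two variables.

The left list starts with the sources $(a,a^2)$ for $a\in A$. Then, for every two consecutive elements $\alpha<\beta$ of $C\cup\{-3R,3R\}$, it contains

$$f(y)=(\alpha+\beta)y_1-\alpha\beta .$$

For each $b\in B$ in increasing order, the right list contains

$$g_b(y)=y_2+2by_1-b^2-4Rb,$$

followed by the target $(b,4Rb)$. Each difference $f-g_b$ depends on $y_2$ and is thus non-constant.

For the source of $a$ and the target of $b$, we evaluate at $y=(a+b,\ a^2+4Rb)$. For $b'\le b$,

$$g_{b'}(y)=(a+b)^2+(b-b')\big(4R-2a-(b-b')\big)\ \ge\ (a+b)^2,$$

with equality for $b'=b$. So it suffices to compare with $g_b(y)=y_1^2$. We have

$$f(y)-g_b(y)=-(y_1-\alpha)(y_1-\beta),$$

which is positive exactly if $\alpha<a+b<\beta$. The pair is therefore compatible if and only if $a+b\in C$. Apply Proposition 8 with $d=3$. ∎

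### 5.2 Cliques in Eight Dimensions

*Proof of Theorem 3(2).* Let the graph have vertex set $\{1,\dots,N\}$. For each edge $a_1a_2$, we create the source

$$(a_1,\ a_2,\ 0,\ 0,\ a_1^2,\ a_1^2,\ a_2^2).$$

For each edge $b_1b_2$, we create the target

$$(0,\ 0,\ b_1,\ b_2,\ b_1^2,\ b_2^2,\ b_1^2).$$

Let $y\in\mathbb Z^7$ be the sum of a source and a target. Then $a_1,a_2,b_1,b_2$ are coordinates of $y$. The four sums $a_\mu^2+b_\nu^2$ with $\mu,\nu\in\{1,2\}$ equal $y_5$, $y_6$, $y_7$, and $y_6+y_7-y_5$. Hence

$$1-(a_\mu-\alpha)^2-(b_\nu-\beta)^2$$

is a non-constant affine function of $y$, for any fixed $\alpha,\beta,\mu,\nu$. It is positive exactly if $(a_\mu,b_\nu)=(\alpha,\beta)$.

The left list contains all sources, followed by these functions for all $\mu,\nu$ and all ordered non-adjacent pairs $(\alpha,\beta)$, including those with $\alpha=\beta$. The right list contains the zero function, followed by all targets. A pair is compatible if and only if $a_1,a_2,b_1,b_2$ form a 4-clique. The lists have $O(N^2)$ entries. Apply Proposition 8 with $d=8$. ∎

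### 5.3 Shortcut Graphs without Small Biclique Covers

*Proof of Theorem 4.* Suppose that the compatibility graph of a list instance has $E$ edges and contains no $K_{\ell,\ell}$. Apply Proposition 8 with $Z=0$, and restrict a biclique cover of the shortcut graph to pairs of a source and a target. Each restricted biclique $(A,B)$ has a side with fewer than $\ell$ vertices. It thus covers at most $\ell(|A|+|B|)$ edges, and the cover has size at least $E/\ell$.

Let $r=\lceil3\log_2N\rceil$, so that $N^{2r}2^{-r^2}=o(1)$ as $N\to\infty$.

*Two dimensions.* In Section 4, include all edges $hi$ and $hj$. Include each edge $ij$ independently with probability $1/2$, and give all edges weight $-1$. With high probability, the graph between $I$ and $J$ has at least $N^2/3$ edges and, by a union bound, no $K_{r,r}$. By Lemma 13, the compatibility graph consists of $N$ disjoint copies of this graph. Since $n=\Theta(N^2)$, every cover has size $\Omega(N^3/r)=\Omega(n^{3/2}/\log n)$.

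*Three dimensions.* In Section 5.1, let $A=B=\{1,\dots,N\}$, and let $C$ be a uniformly random subset of $\{1,\dots,2N\}$. The expected number of compatible pairs is $N^2/2$. So with probability at least $1/3$, there are at least $N^2/4$ of them.

Suppose that there is a $K_{\ell,\ell}$ with $\ell=r^3$. Pick $r$ elements on one side. Then greedily pick $r$ elements on the other side such that all $r^2$ sums are distinct. This is possible because each choice excludes at most $r^2$ candidates. All these sums lie in $C$. By a union bound, such a configuration exists with probability at most $N^{2r}2^{-r^2}=o(1)$.

Hence some choice of $C$ yields $E\ge N^2/4$ and no $K_{\ell,\ell}$. Since $n=\Theta(N)$, every cover has size $\Omega(n^2/\log^3n)$. ∎

## 6 Conclusions and Future Work

Simplification under the local Fréchet distance is at least as hard as negative triangle detection, already in the plane. Under the hypotheses of Section 2.2, a near-linear algorithm that respects the threshold $\delta$ cannot even distinguish polylines that reduce to four vertices from polylines that hardly reduce at all. Some relaxation of $\delta$, as in [4], is therefore necessary on general inputs.

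The hard instances rely on wavefronts with many arcs and on dense clusters of vertices. They do not belong to the classes with small wavefronts for which Storandt and Zink [17] give faster algorithms. The construction needs a curved unit circle and the order constraints of the Fréchet distance. It therefore says nothing about $L_1$, $L_\infty$, or the Hausdorff distance. We also prove no matching upper bounds here.

Two questions seem natural. Does the planar lower bound hold for polylines without self-intersections? Is there a fixed dimension in which simplification requires substantially more than quadratic time?

## References

1. A. Abboud, S. Akmal, R. Safier, N. Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.
2. A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *FOCS*, 2015.
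3. A. Abboud, V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. *FOCS*, 2014.
4. P. K. Agarwal, S. Har-Peled, N. H. Mustafa, Y. Wang. Near-linear time approximation algorithms for curve simplification. *Algorithmica* 42, 2005.
5. P. K. Agarwal, K. R. Varadarajan. Efficient algorithms for approximating polygonal chains. *Discrete Comput. Geom.* 23, 2000.
6. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
7. N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17, 1997.
8. H. Alt, M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.
9. K. Bringmann, B. R. Chaudhury. Polyline simplification has cubic complexity. *SoCG*, 2019.
10. K. Buchin, M. Buchin, M. Konzack, W. Mulzer, A. Schulz. Fine-grained analysis of problems on curves. *EuroCG*, 2016.
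11. T. M. Chan, Q. He, Y. Yu. On the fine-grained complexity of small-size geometric set cover and discrete $k$-center for small $k$. arXiv:2305.01892, 2023.
12. A. Gajentaan, M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. *Comput. Geom.* 5, 1995. (Introduces 3SUM-hardness.)
13. M. Godau. A natural metric for curves: computing the distance for polygonal chains and approximation algorithms. *STACS*, 1991.
14. L. J. Guibas, J. E. Hershberger, J. S. B. Mitchell, J. S. Snoeyink. Approximating polygons and subdivisions with minimum-link paths. *Int. J. Comput. Geom. Appl.* 3, 1993.
15. H. Imai, M. Iri. Polygonal approximations of a curve: formulations and algorithms. In *Computational Morphology*, 1988.
16. A. Melkman, J. O'Rourke. On polygonal chain approximation. In *Computational Morphology*, 1988.
17. S. Storandt, J. Zink. Polyline simplification under the local Fréchet distance has almost-quadratic runtime in 2D. arXiv:2201.01344, 2022.
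18. V. Vassilevska Williams, R. R. Williams. Subcubic equivalences between path, matrix, and triangle problems. *J. ACM* 65, 2018.

## A Omitted Content from Section 2

*Proof of Lemma 7.* Let $\mathbf 1$ be the all-ones vector, and let $e_1,\dots,e_d$ be the standard basis.

**Property 1.** Set $e=d^{-1/p}\mathbf 1$. For $w$ orthogonal to $\mathbf 1$ and $x$ near $1$, Taylor expansion gives

$$\|xe+w\|^p=x^p+\tfrac12p(p-1)\,x^{p-2}d^{\,2/p-1}|w|^2+O(|w|^3).$$

Near $e$, the unit sphere is therefore given by

$$x=1-\tfrac12(p-1)\,d^{\,2/p-1}|w|^2+O(|w|^3).$$

Let $y$ be the coordinate vector of $w$ in an orthonormal basis of $\mathbf 1^\perp$, multiplied by $\sqrt{(p-1)d^{\,2/p-1}}$. This gives the claim near $e$. Central symmetry gives it near $-e$.

**Property 2.** Let $s=(\frac14,y_0)$ and $t=(-\frac14,y_0)$ for a small rational vector $y_0\ne0$. For $y_0=0$, all four distances in question equal $3/4$, so the property follows by continuity.

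**Property 3.** For a vector $z\neq0$, the functional with coefficients $\operatorname{sign}(z_i)|z_i|^{p-1}/\|z\|^{p-1}$ has value $\|z\|$ at $z$. It has dual norm $1$ by Hölder's inequality, and it depends continuously on $z$. We let $\xi_a$ be this functional for $z_a$.

Up to normalization, we choose $z_0=-\mathbf 1$ and $z_a=e_a-\theta\mathbf 1$ for $1\le a\le d$. Put $P=(1-\theta)^{p-1}$ and $Q=\theta^{p-1}$, where the rational number $\theta>0$ is so small that $d\theta<1$ and $P>(d-1)Q$. Up to positive factors, $\xi_0$ has coefficient vector $-\mathbf 1$, and $\xi_a$ has coefficient vector $(P+Q)e_a-Q\mathbf 1$. For distinct $a,b\ge1$, the values $\xi_0(z_a)$, $\xi_a(z_0)$, and $\xi_a(z_b)$ are thus positive multiples of

$$-(1-d\theta),\qquad-\big(P-(d-1)Q\big),\qquad-P\theta-Q\big(1-(d-1)\theta\big),$$

respectively. All three are negative.

The functionals $\xi_1,\dots,\xi_d$ are linearly independent, since the matrix $(P+Q)\,\mathrm{Id}-Q\mathbf 1\mathbf 1^{\mathsf T}$ has the positive eigenvalues $P+Q$ and $P-(d-1)Q$. Their sum is a negative multiple of $\xi_0$. So if $\xi_a(w)\ge0$ for all $a$, then all these values vanish, and $w=0$. By compactness, $\max_a(-\xi_a(w))$ has a positive minimum on the unit sphere. This yields the constant $C$.

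**Property 4.** Property 3 persists under small perturbations of the unit vectors $z_a$. We perturb their directions by rational vectors so that no $z_a$ is a multiple of $e$, $s$, or $t$.

No two of the $z_a$ are opposite. Indeed, if $z_b=-z_c$, then for a third index $a$ the values $\xi_a(z_b)$ and $\xi_a(z_c)$ could not both be negative. Finally, $s$ and $t$ have the same non-zero $y$-coordinate. They are thus neither on the $x$-axis nor on opposite rays from the origin. Hence two anchors on opposite rays both lie on the $x$-axis.

Since $p$ is rational, all numbers chosen above are algebraic. ∎
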